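\documentclass{amsproc}

\usepackage{amsmath, amssymb}
\usepackage{a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\bb}{\mathbb{B}}
\newcommand{\dd}{\mathbb{D}}
\newcommand{\e}{\varepsilon}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\DeclareMathOperator{\supp}{Supp}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{Mild dissipation is an open property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An area contracting diffeomorphism of the plane is mildly dissipative if its typical stable curves leave the maximal invariant set on both sides. Crovisier and Pujals left open whether this property survives perturbation. They also expected it to hold for H\'enon maps beyond the bound $\abs{b}<1/4$ on the Jacobian given by Wiman's theorem.

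We prove that mild dissipation is open among $C^\infty$ maps, and that for some $\e>0$ it holds for every real quadratic H\'enon map with $0<\abs{b}<1/4+\e$. The second result comes from a statement about complex H\'enon maps, proved with the Poincar\'e metric of stable leaves. We do not reach the full range $\abs{b}<1$.
\end{abstract}

\maketitle

\section*{Introduction}

An interior point of an interval cuts it in two, and much of real one dimensional dynamics rests on this fact. For a surface diffeomorphism which contracts area, the cutting has to be done by stable curves. They can do it only if they get out of the region where the dynamics takes place.\\

Let $f$ be a $C^\infty$ diffeomorphism of $\rr^2$, let $Q$ be a compact set, and put $K=\bigcap_{n\in\zz}f^n(Q)$. We assume that $\abs{\det Df}<1$ on $K$. One example is a disk $Q$ mapped into its interior. Another is the H\'enon map
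$$f_{c,b}(z,w)=(z^2+c-bw,\,z),\qquad 0<\abs{b}<1,$$
with $Q$ a square so large that $K$ is the set of points with bounded orbit. By a {\sl sink} we always mean a hyperbolic attracting cycle. If an ergodic measure on $K$ is not carried by a sink, almost every point $x$ lies on a stable curve $W^s(x)$. The two components of $W^s(x)\setminus\{x\}$ are its {\sl branches}.

\begin{defi}\label{def:mild}
$f$ is mildly dissipative on $Q$ if, for every ergodic measure on $K$ not carried by a sink and for almost every $x$, neither branch of $W^s(x)$ is contained in $K$.
\end{defi}

This notion is due to Sylvain Crovisier and Enrique Pujals \cite{cp}; Remark \ref{rmk:wording} compares our wording with theirs. It provides a one dimensional model and a closing lemma. It is also the standing hypothesis in the description of zero entropy dynamics given in \cite{cpt}.

\begin{thm}[\cite{cp}]\label{thm:cp}
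A real H\'enon map $f_{c,b}$ with $0<\abs{b}<1/4$ is mildly dissipative.
\end{thm}

The constant comes from Wiman's theorem: a nonconstant subharmonic function of order less than $1/2$ is unbounded on every unbounded connected set. This tool was brought into the subject in \cite{dl,lp}, where it leads to the assumption $\abs{b}<d^{-2}$ for complex maps of degree $d$.

It is also shown in \cite{cp} that mild dissipation is open under an additional inequality between the Jacobian and the strongest contraction of $Df$. In the problem list \cite[\S 3.1]{list}, Crovisier and Pujals point out that openness is not known in general. They also state their expectation that Theorem \ref{thm:cp} extends beyond Wiman's bound. In this article we settle these two points.\\

Both become statements about {\sl stable slices} $K\cap W^s(x)$. We call $f$ {\sl stably pointlike} if the connected component of $x$ in its slice is almost surely $\{x\}$. In \S\ref{sec:slices} we check that in the real plane this is the same as mild dissipation.

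In \S\ref{sec:complex} we consider compositions of complex H\'enon maps, of degree $d$ and Jacobian $b$. We prove (Theorems \ref{thm:open} and \ref{thm:critical}) that
$$\text{the stably pointlike maps form an open set, which contains }\{0<\abs{b}\leq d^{-2}\}.$$
It follows that there is $\e>0$ such that all quadratic maps with $0<\abs{b}<1/4+\e$ are stably pointlike, and that the real ones are mildly dissipative (Corollary \ref{cor:beyond}).

The idea comes from Dujardin \cite[\S 2.3]{du}. He measures contraction in the Poincar\'e metric of the leaves cut out by a bidisk, and combines the Schwarz lemma with recurrence to show that almost every component of a slice is a point. His argument concerns the maximal entropy measure, whose leaves are disks of finite degree. The leaves we must deal with have infinite degree, and their Euclidean geometry may degenerate as the map varies. Their uniformizations nevertheless form a normal family, and a limit which still contracts the Poincar\'e metric cannot be constant. The borderline case $\abs{b}=d^{-2}$ uses another argument from \cite{du}, which finds compact pieces in every slice.

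In \S\ref{sec:real} we replace the Poincar\'e metric by a $C^r$ norm on arcs, and obtain (Theorem \ref{thm:smooth}) that
$$\text{mild dissipation is open in the }C^\infty\text{ topology}.$$
The substitute for the Schwarz lemma is the rescaling estimate behind Yomdin's theorem \cite{yomdin}. Limits of measures carrying data on curves were used in a related way in \cite{bcs,burguet}.\\

Crovisier and Pujals also ask whether all H\'enon maps with $\abs{b}<1$ are mildly dissipative. We do not answer that question, and our $\e$ is not explicit. In \S\ref{subs:larger} we narrow down what a counterexample would have to be.

\section{Maps with pointlike stable slices}\label{sec:slices}

\subsection{Preliminaries on stable manifolds}
In this section $f$ is either a $C^\infty$ diffeomorphism of $\rr^2$ or a holomorphic diffeomorphism of $\cc^2$. As before $Q$ is compact and $K=\bigcap_{n\in\zz}f^n(Q)$. We assume that
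$$\beta:=\max_K\abs{\det Df}<1,$$
the determinant being the complex one in the second case.

We call an ergodic probability measure $\nu$ on $K$ {\sl admissible} if it is not carried by a sink. An ergodic measure whose exponents are all negative is carried by a sink. Hence the two Lyapunov exponents of an admissible measure satisfy
\begin{equation}\label{eq:exp}
\chi^s\leq\log\beta<0\leq\chi^u .
\end{equation}
We use the stable manifold theorem of Pesin and Ruelle \cite[\S\S 5--6]{ruelle}, which allows $\chi^u=0$. The following hold for $\nu$-a.e. $x$.
\begin{itemize}
\item[(S1)] The set $W^s(x)$ of points whose orbit approaches that of $x$ exponentially fast is an injectively immersed smooth (resp. holomorphic) curve. It is an increasing union of preimages of local stable manifolds, and is tangent at $x$ to the direction $E^s(x)$ of exponent $\chi^s$. If $A$ is compact in $W^s(x)$, then $\diam f^n(A)\to0$.
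\item[(S2)] If $x\in A$ and $\diam f^n(A)$ tends to zero exponentially fast, then for some $n$ the set $f^n(A)$ lies in a local stable manifold of $f^n(x)$.
\end{itemize}
Here and below, $W^s(x)$ carries its leaf topology. In the real case it is a line. In the complex case it is biholomorphic to $\cc$, by the argument of \cite[Prop. 2.6]{bls}, which uses only the negative exponent. Indeed $W^s(x)$ is simply connected, and pulling back local stable manifolds of definite size gives holomorphic disks in $W^s(x)$, centered at $x$, with arbitrarily large derivative.

Let $C(x)$ be the connected component of $x$ in $K\cap W^s(x)$. Note that $f(C(x))=C(f(x))$.

\begin{defi}
$f$ is stably pointlike on $Q$ if $C(x)=\{x\}$ almost everywhere, for every admissible measure.
\end{defi}

\begin{lem}\label{lem:dichotomy}
Let $\nu$ be admissible. Either $C(x)=\{x\}$ for a.e. $x$, or $C(x)$ is noncompact for a.e. $x$.
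\end{lem}

\begin{proof}
The set where $C(x)$ is compact is invariant, so its measure is $0$ or $1$. On this set $\diam C(f^n(x))\to0$ by (S1). By Poincar\'e recurrence, $\diam C(x)=0$ almost everywhere on it.
\end{proof}

In the real case $C(x)$ is a closed interval of $W^s(x)$, and it is noncompact exactly when it contains a branch. So {\sl a real map is stably pointlike if and only if it is mildly dissipative}.

\begin{rmk}\label{rmk:wording}
For a disk $Q$ mapped into its interior, the usual definition asks that both branches meet $\partial Q$. This agrees with Definition \ref{def:mild}. Indeed the number of branches contained in the interior of $Q$ does not decrease along orbits, so it is almost surely constant along them. All the iterates of such a branch then stay in $Q$, and the branch lies in $K$.

For a H\'enon map, the usual definition asks that both branches be unbounded. By recurrence, a bounded branch at a typical point has infinitely many backward iterates in a fixed ball. Since orbits of a H\'enon map are either bounded or tend to infinity, this branch lies in $K$.
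\end{rmk}

\subsection{Passing to the limit}
Let $f_k$ be maps of the same kind, converging to $f$ in the $C^1$ sense on compact sets. Define $K_k$ and $\beta_k$ using $f_k$ and the same $Q$. Every cluster value of a sequence $x_k\in K_k$ belongs to $K$, hence $\limsup\beta_k\leq\beta$. The next two lemmas are common to both of our openness theorems.

\begin{lem}\label{lem:select}
Let $Y$ be a compact metric space and $L:Y\to\rr$ a continuous function. For each $k$ let $(y^k_j)_{j\leq0}$ be a sequence in $Y$, and assume that
$$\limsup_{k\to\infty}\ \limsup_{n\to\infty}\ \frac1n\sum_{j=1}^nL(y^k_{-j})\leq\gamma .$$
Let $Z$ be the set of $y\in Y^\zz$ for which there are $k_i,n_i\to\infty$ with $y_j=\lim_i y^{k_i}_{j-n_i}$ for all $j$. Then $Z$ is compact and shift invariant, and it carries an ergodic probability measure $m$ with $\int L(y_0)\,dm\leq\gamma$.
\end{lem}

\begin{proof}
Invariance is clear, and compactness follows by a diagonal argument. Complete each sequence arbitrarily for $j>0$. Choose $N_k\geq k$ such that the average of $L(y^k_{-j})$ over $1\leq j\leq N_k$ is at most $\gamma+o(1)$. Let $m_k$ be equidistributed on the shifted sequences $(y^k_{j-n})_j$, $1\leq n\leq N_k$.

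Any cluster value of $(m_k)$ is invariant and gives $L(y_0)$ an integral at most $\gamma$. It is carried by $Z$, because the terms with $n\leq\sqrt{N_k}$ have total weight tending to zero. One of its ergodic components does the job.
\end{proof}

\begin{lem}\label{lem:limit}
Let $\nu_k$ be admissible for $f_k$. Let $\nu$ be an ergodic measure for $f$, carried by the set of cluster values of sequences $x_k\in\supp\nu_k$. If $f$ is stably pointlike, then $\nu$-a.e. $x$ lies in no nontrivial continuum $A\subset K$ such that $\diam f^n(A)$ tends to zero exponentially fast.
\end{lem}

\begin{proof}
A sink of $f$ has an open neighborhood which, for all large $k$, lies in the basin of a sink of $f_k$. This neighborhood has zero $\nu_k$-measure, so it misses $\supp\nu_k$. Hence $\nu$ is admissible. By (S2), a continuum $A\ni x$ as in the statement is a connected subset of $K\cap W^s(x)$ for the leaf topology. So $A\subset C(x)=\{x\}$.
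\end{proof}

\section{Complex H\'enon maps}\label{sec:complex}

In this section $f$ is a composition of maps $(z,w)\mapsto(p_i(z)-b_iw,z)$, with $\deg p_i\geq2$ and $b_i\neq0$. Its degree is $d=\prod\deg p_i$ and its Jacobian is $b=\prod b_i$. We assume $\abs{b}<1$. The degrees of the $p_i$ are fixed, and the parameter space has the topology given by the coefficients.

Let $K^+$ and $K^-$ be the sets of points with bounded forward and backward orbit, and $K=K^+\cap K^-$. We recall some standard facts (see \cite{bls,bs6}).
\begin{itemize}
\item[-] For $R$ large, locally uniformly in the parameter, the bidisk $\bb=D(0,R)^2$ satisfies $K\subset D(0,R-1)^2$ and $f(K^+\cap\bb)\subset\bb$. We take $Q=\overline\bb$.
\item[-] The Green functions $G^\pm\geq0$ are continuous and plurisubharmonic. They vanish exactly on $K^\pm$, are pluriharmonic elsewhere, and satisfy $G^\pm\circ f=d^{\pm1}G^\pm$. The function $\max(G^+,G^-)$ is proper.
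\end{itemize}
Since $W^s(x)\subset K^+$, the stable slice through $x$ is the zero set of $G^-$ in $W^s(x)$.

\subsection{Uniformizing the stable leaves}

\begin{thm}\label{thm:open}
The stably pointlike maps form an open subset of the parameter region $\{0<\abs{b}<1\}$.
\end{thm}

\begin{proof}
Let $f_k\to f$, where $f$ is stably pointlike, and assume that no $f_k$ is. Use the same bidisk for all these maps. By Lemma \ref{lem:dichotomy}, $f_k$ has an admissible measure $\nu_k$ for which $C(x)$ is almost surely noncompact. Fix a $\nu_k$-typical orbit $(x_j)_{j\in\zz}$ in $\supp\nu_k$. We omit the index $k$ from the objects attached to this orbit.\\

\noindent{\bf Step 1.} The Poincar\'e disks along the orbit.\\

Let $\Gamma_j$ be the component of $W^s(x_j)\cap\bb$ containing $x_j$. It is simply connected by the maximum principle, and it is not all of $W^s(x_j)\simeq\cc$ by Liouville's theorem. Let $\psi_j:\dd\to\Gamma_j$ be a biholomorphism with $\psi_j(0)=x_j$. As the $\psi_j$ take values in $\bb$, they are Lipschitz on $\overline D(0,1/2)$ with a constant $M$ independent of $j$ and $k$.

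Since $f_k(\Gamma_j)\subset\Gamma_{j+1}$, there are univalent maps $\phi_j:\dd\to\dd$ fixing $0$ with
\begin{equation}\label{eq:conj}
f_k\circ\psi_j=\psi_{j+1}\circ\phi_j .
\end{equation}
The number $\ell_j=\abs{\phi_j'(0)}\leq1$ is the norm of the derivative of $f_k$ at $x_j$ for the Poincar\'e metrics. Differentiating \eqref{eq:conj} gives
$$\ell_{-n}\cdots\ell_{-1}\,\norm{Df_k^{-n}\,\psi_0'(0)}=\norm{\psi_{-n}'(0)}\leq M .$$
The vector $\psi_0'(0)$ spans $E^s(x_0)$. So by \eqref{eq:exp},
\begin{equation}\label{eq:average}
\limsup_{n\to\infty}\frac1n\sum_{j=1}^n\log\ell_{-j}\leq\chi^s(\nu_k)\leq\log\beta_k .
\end{equation}

The set $\psi_j^{-1}(C(x_j))$ is closed, connected and noncompact in $\dd$, and contains $0$. By the boundary bumping lemma we get the following.
\begin{itemize}
\item[$(*)$] There is a continuum in $\overline D(0,1/2)$, joining $0$ to the circle $\abs{\zeta}=1/2$, which $\psi_j$ maps into $K_k$.\\
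\end{itemize}

\noindent{\bf Step 2.} A small disk is hardly contracted.\\

Choose $\delta>0$ such that, for all $k$, the map $f_k^{-1}$ sends the $\delta$-neighborhood of $K_k$ into $\bb$. We claim that for $0<t<1$,
\begin{equation}\label{eq:schwarz}
\psi_{j+1}(D(0,t))\subset B(x_{j+1},\delta)\quad\Longrightarrow\quad\ell_j\geq t .
\end{equation}
Indeed $f_k^{-1}(\psi_{j+1}(D(0,t)))$ is then a connected subset of $W^s(x_j)\cap\bb$ containing $x_j$, so it lies in $\Gamma_j$. Thus $\phi_j^{-1}$ is defined on $D(0,t)$, with values in $\dd$. The Schwarz lemma gives $1/\ell_j\leq1/t$.

In particular $\ell_j\geq\ell_*:=\min(1/2,\delta/M)$ for all $j$ and $k$.\\

\noindent{\bf Step 3.} The limit disks.\\

Let $Y$ be the set of pairs $(\psi,\phi)$, where $\psi:\dd\to\overline\bb$ is holomorphic and $\phi:\dd\to\dd$ is univalent, with $\phi(0)=0$ and $\abs{\phi'(0)}\geq\ell_*$. It is compact for locally uniform convergence, by the theorems of Montel and Hurwitz. Apply Lemma \ref{lem:select} with $L=\log\abs{\phi'(0)}$. By \eqref{eq:average} we obtain a set $Z$ of limit sequences, and an ergodic measure $m$ on $Z$ with
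$$\int\log\ell_0\,dm\leq\log\abs{b}<0 .$$
From now on $(\psi_j,\phi_j)_{j\in\zz}$ denotes an element of $Z$. Relation \eqref{eq:conj} holds for it, with $f$ in place of $f_k$. So does $(*)$, with $K$ in place of $K_k$, as one sees by taking a Hausdorff limit of the continua. The image $\nu$ of $m$ under the map $(\psi_j,\phi_j)_j\mapsto\psi_0(0)$ is ergodic for $f$, and Lemma \ref{lem:limit} applies to it.

Take an $m$-typical sequence. By Birkhoff's theorem, $\ell_0\cdots\ell_{n-1}$ tends to zero exponentially fast.

We claim that $\psi_0$ is not constant. Otherwise, by \eqref{eq:conj} and the identity principle, every $\psi_j$ with $j\geq0$ is constant. The disks approximating $\psi_{j+1}$ then eventually satisfy the hypothesis of \eqref{eq:schwarz}, for any given $t<1$. Hence $\ell_j=1$ for all $j\geq0$, which is impossible.

The image under $\psi_0$ of the continuum in $(*)$ is therefore a nontrivial continuum $A\subset K$ containing $\psi_0(0)$. Put $\Phi_n=\phi_{n-1}\circ\cdots\circ\phi_0$, so that $f^n\circ\psi_0=\psi_n\circ\Phi_n$. On $\overline D(0,1/2)$ we have $\abs{\Phi_n}\leq1/2$ by the Schwarz lemma, and $\abs{\Phi_n}\leq2\abs{\Phi_n'(0)}$ by Koebe's growth theorem. Hence
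$$\diam f^n(A)\leq4M\,\ell_0\cdots\ell_{n-1}.$$
This contradicts Lemma \ref{lem:limit}.
\end{proof}

\subsection{The borderline Jacobian}
To go past Wiman's bound we must first reach it. The first ingredient is the case of equality in Carleman's method (see \cite[Chap. III]{tsuji} for the method).

\begin{lem}\label{lem:carleman}
Let $u\geq0$, $u\not\equiv0$, be a continuous subharmonic function on $\cc$. Assume that $u$ is harmonic on $\{u>0\}$ and has a zero on every circle centered at $0$. Put
$$I(t)=\Big(\int_0^{2\pi}u(e^{t+i\theta})^2\,d\theta\Big)^{1/2}.$$
Then $e^{-t/2}I(t)$ is nondecreasing. If it is constant on $\rr$, then $u$ has exactly one zero on each circle centered at $0$.
\end{lem}

\begin{proof}
Since $u^2$ is subharmonic and $u(0)=0$, the function $I$ is nondecreasing. It is positive exactly on some interval $(t_0,\infty)$, $t_0\geq-\infty$, and tends to $0$ at $t_0$.

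A continuous subharmonic function belongs to $W^{1,2}_{\rm loc}$, and here $u\Delta u=0$. So $\Delta(u^2)=2\abs{\nabla u}^2$. In the coordinates $(t,\theta)$ this gives
$$(I^2)'=2\int uu_t\,d\theta,\qquad (I^2)''=2\int(u_t^2+u_\theta^2)\,d\theta\in L^1_{\rm loc}.$$
On $(t_0,\infty)$ the Cauchy--Schwarz inequality yields $(I')^2\leq\int u_t^2\,d\theta$. Therefore, for a.e. $t>t_0$,
\begin{equation}\label{eq:wirtinger}
II''\geq\int u_\theta^2\,d\theta\geq\frac14I^2 .
\end{equation}
The second inequality is Wirtinger's, on an interval of length $2\pi$ at whose ends $u$ vanishes. As $I'\geq0$, it follows that $(I')^2-I^2/4$ is nondecreasing. Its limit at $t_0$ is nonnegative because $I\to0$ there. So $I'\geq I/2$, which is the first assertion.

If $I(t)=ae^{t/2}$ with $a>0$, equality holds throughout \eqref{eq:wirtinger}. For a.e. $t$ there is then $\theta_t$ such that
$$u(e^{t+i\theta})=\frac{I(t)}{\sqrt\pi}\abs{\sin\frac{\theta-\theta_t}{2}}\quad\text{for all }\theta .$$
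By continuity of $u$ and compactness of the circle, such a formula holds for every $t$.
\end{proof}

The second ingredient follows the comparison of transversals with invariant manifolds in \cite[\S 1.3]{du}. We need two results.
\begin{itemize}
\item[-] When $\abs{b}<1$, the map $f$ is stably disconnected: for some saddle point $q$, the set $W^s(q)\cap K^-$ has a compact component \cite[Cor. 7.4]{bs6}.
\item[-] A holomorphic disk on which $G^-$ is not harmonic has a transverse intersection with the unstable manifold of every saddle point (\cite[\S\S 8--9]{bls}, \cite[Lemma 5.1]{dl}).
\end{itemize}

\begin{lem}\label{lem:piece}
Let $V$ be a holomorphic disk on which $G^-$ is not harmonic. Then $V$ contains a closed topological disk which meets $K^-$ and whose boundary does not.
\end{lem}

\begin{proof}
Surround a compact component of $W^s(q)\cap K^-$ by a Jordan curve avoiding $K^-$. This gives a closed disk $\Delta\subset W^s(q)$ such that $G^-$ is positive on $\partial\Delta$ and vanishes somewhere inside. After iterating, we may assume that $\Delta$ lies in the local stable manifold of $q$.

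The disk $V$ meets $W^u(q)$ transversally. By the inclination lemma, suitable backward iterates $f^{-n_i}(V)$ contain holomorphic graphs $\Delta_i$ over $\Delta$ which converge to $\Delta$. For large $i$ we have $G^->0$ on $\partial\Delta_i$. Moreover $G^-$ is not harmonic on $\Delta_i$ for large $i$, since it is not harmonic on $\Delta$. So $\Delta_i$ meets $K^-$, and $f^{n_i}(\Delta_i)$ is the required disk.
\end{proof}

\begin{thm}\label{thm:critical}
Assume $\abs{b}<1$, and let $\nu$ be an admissible measure with $\chi^s\leq-2\log d$. Then $C(x)=\{x\}$ almost everywhere. In particular $f$ is stably pointlike whenever $\abs{b}\leq d^{-2}$.
\end{thm}

When the inequality on $\chi^s$ is strict, this is the conclusion drawn from Wiman's theorem in \cite{dl,lp,cp}. The new case is that of equality.

\begin{proof}
Suppose that $C(x)$ is noncompact almost everywhere. Let $\xi_x:\cc\to W^s(x)$ be a biholomorphism with $\xi_x(0)=x$, and put $u_x=G^-\circ\xi_x$. This function does not vanish identically, because $K$ is bounded. Its zero set contains the unbounded connected set $\xi_x^{-1}(C(x))$, which contains $0$ and hence meets every circle centered at $0$. So Lemma \ref{lem:carleman} applies, and the corresponding function $I_x$ increases continuously from $0$ to $\infty$. We normalize $\xi_x$, up to a rotation, by $I_x(0)=1$.

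There is $\lambda_x\in\cc^*$ with $f(\xi_x(\zeta))=\xi_{f(x)}(\lambda_x\zeta)$. Put $\tau(x)=-\log\abs{\lambda_x}$. The relation $G^-\circ f=G^-/d$ becomes
\begin{equation}\label{eq:scaling}
I_x(t)=d\cdot I_{f(x)}(t-\tau(x)).
\end{equation}
In particular $I_{f(x)}(-\tau(x))=1/d$. Since $I_{f(x)}(0)=1$ and $e^{-t/2}I_{f(x)}(t)$ is nondecreasing, we get
$$0<\tau(x)\leq2\log d .$$

On the other hand, with $a(x)=\norm{\xi_x'(0)}\in(0,\infty)$,
$$\log\norm{Df^n\vert_{E^s(x)}}=-\sum_{j=0}^{n-1}\tau(f^j(x))+\log a(f^n(x))-\log a(x).$$
Divide by $n$, and let $n\to\infty$ along return times to a set where $\log a$ is bounded. This gives $\int\tau\,d\nu=-\chi^s\geq2\log d$. Hence $\tau=2\log d$ almost everywhere.

By \eqref{eq:scaling}, for a.e. $x$ we then have $I_x(2n\log d)=d^n$ for all $n\in\zz$. The monotone function $e^{-t/2}I_x(t)$ is therefore constant, and $u_x$ has exactly one zero on each circle centered at $0$. That zero must belong to $\xi_x^{-1}(C(x))$. So the whole slice $K^-\cap W^s(x)$ is equal to $C(x)$, and is connected and noncompact.

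But $u_x$ is nonnegative and vanishes at $0$, so it is not harmonic on a large disk. By Lemma \ref{lem:piece}, some Jordan curve in $W^s(x)\setminus K^-$ surrounds a point of the slice. This is a contradiction, and Lemma \ref{lem:dichotomy} gives the first assertion. The second follows from \eqref{eq:exp}.
\end{proof}

\begin{cor}\label{cor:beyond}
There is $\e>0$ such that $f_{c,b}$ is stably pointlike for all $c,b\in\cc$ with $0<\abs{b}<1/4+\e$. If moreover $c$ and $b$ are real, then $f_{c,b}$ is mildly dissipative on $\rr^2$.
\end{cor}

\begin{proof}
Otherwise, by Theorem \ref{thm:critical}, there are maps $f_{c_k,b_k}$ which are not stably pointlike, with $\abs{b_k}\to1/4$. For $\abs{c}$ large and $\abs{b}\leq1$, the map $f_{c,b}$ is a complex horseshoe and $K$ is a Cantor set (see \cite{ho}). So $(c_k)$ is bounded, and a subsequence of our maps converges to a map with $\abs{b}=1/4$. This limit is stably pointlike by Theorem \ref{thm:critical}, which contradicts Theorem \ref{thm:open}.

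For the last assertion, observe that a real stable curve is contained in the complex one.
\end{proof}

\begin{rmk}
The same argument applies in any degree, over any compact set of coefficients. The bound $d^{-2}$ can be raised by a positive amount depending on that set.
\end{rmk}

\section{Mildly dissipative maps of the real plane}\label{sec:real}

\subsection{Smooth maps}
We return to a $C^\infty$ diffeomorphism $f$ of $\rr^2$ and a compact set $Q$. Put
$$\beta=\max_K\abs{\det Df}<1,\qquad\Lambda=\max_K\norm{Df^{-1}}>1 .$$
(If $K$ is empty, it stays empty under perturbation and there is nothing to prove.)

\begin{thm}\label{thm:smooth}
Let $r\geq2$ be an integer such that $\beta^r\Lambda<1$. If $f$ is mildly dissipative on $Q$, so is every $C^\infty$ diffeomorphism close enough to $f$ in the topology of $C^r$ convergence on compact sets.
\end{thm}

Every large $r$ satisfies the hypothesis, and one square $Q$ serves for all H\'enon maps near a given one. So we obtain:

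\begin{cor}
Mild dissipation is open in the $C^\infty$ topology. In particular, the mildly dissipative real H\'enon maps form an open subset of $\{(c,b):0<\abs{b}<1\}$.
\end{cor}

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
Let $f_k\to f$ in the $C^r$ sense on compact sets, and assume that no $f_k$ is mildly dissipative on $Q$. The inverses $g_k=f_k^{-1}$ converge to $f^{-1}$ in the same sense. For a smooth arc $\sigma:[0,1]\to\rr^2$, put
$$\norm{\sigma}_r=\max_{1\leq s\leq r}\ \sup_{[0,1]}\vert\sigma^{(s)}\vert .$$
For $0<t\leq1$ we write $\sigma(t\,\cdot)$ for the arc $v\mapsto\sigma(tv)$. Its norm $\norm{\sigma(t\,\cdot)}_r$ is continuous and nondecreasing in $t$, and is at most $t\norm{\sigma}_r$.\\

\noindent{\bf Step 1.} Arcs of unit size along a backward orbit.\\

Fix $k$. There are an admissible measure $\nu_k$ and a typical point $x\in\supp\nu_k$ with a stable branch in $K_k$. Parametrize a short initial piece of this branch by $\psi_0:[0,1]\to K_k$, so that $\psi_0(0)=x$, $\psi_0'(0)\neq0$ and $\norm{\psi_0}_r\leq1$.

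For $j=-1,-2,\ldots$ let $\ell_j$ be the largest $t\in(0,1]$ with $\norm{g_k\circ\psi_{j+1}(t\,\cdot)}_r\leq1$, and put $\psi_j=g_k\circ\psi_{j+1}(\ell_j\,\cdot)$. These arcs lie in $K_k$ and satisfy
\begin{equation}\label{eq:arcs}
f_k\circ\psi_j=\psi_{j+1}(\ell_j\,\cdot).
\end{equation}
By the chain rule, $\norm{g_k\circ\psi_{j+1}}_r$ is bounded independently of $j$ and $k$. So there is $\ell_*>0$ with $\ell_j\geq\ell_*$ for all $j$ and $k$. Moreover
$$\ell_{-n}\cdots\ell_{-1}\,\vert Dg_k^n\,\psi_0'(0)\vert=\vert\psi_{-n}'(0)\vert\leq1,$$
so \eqref{eq:average} holds here as well.

Let $Y$ be the set of pairs $(\psi,\ell)$, where $\psi:[0,1]\to Q$ is $1$-Lipschitz and $\ell\in[\ell_*,1]$. It is compact for uniform convergence. Lemma \ref{lem:select}, applied to $L=\log\ell$, gives a set $Z$ of limit sequences $(\psi_j,\ell_j)_{j\in\zz}$ and an ergodic measure $m$ on $Z$ with
\begin{equation}\label{eq:gap}
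\int\log\ell_0\,dm\leq\log\beta<-\frac1r\log\Lambda .
\end{equation}
The limit arcs lie in $K$ and satisfy \eqref{eq:arcs} with $f$ in place of $f_k$.\\

\noindent{\bf Step 2.} If $(\psi_j,\ell_j)_j\in Z$ and $\psi_0$ is constant, then $\ell_{-n}\cdots\ell_{-1}\geq\Lambda^{-n/r}$ for all $n\geq1$.\\

Let $(\psi^k_j,\ell^k_j)_j$ be shifted sequences from Step 1 converging to the given one, along a subsequence of indices $k$. The arcs $\psi_0^k$ are bounded in $C^r$ and converge uniformly to a point of $K$. By the Arzel\`a--Ascoli theorem, their derivatives of orders $1,\ldots,r-1$ tend uniformly to $0$.

Fix $n$, and let $1\leq i\leq n$. By the chain rule, the derivatives of $g_k^i\circ\psi_0^k$ of orders $1,\ldots,r-1$ also tend uniformly to $0$. The derivative of order $r$ is $Dg_k^i\cdot(\psi_0^k)^{(r)}$, plus terms which contain derivatives of $\psi^k_0$ of lower order as factors. Its norm is thus at most $\Lambda^i+o(1)$. Hence, given $0<t<\Lambda^{-n/r}$, for large $k$ we have
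$$\norm{g_k^i\circ\psi_0^k(t\,\cdot)}_r\leq1,\qquad1\leq i\leq n .$$
Put $t_0=1$ and $t_i=\ell^k_{-i}\cdots\ell^k_{-1}$. By construction, $t_i$ is the largest $t'\leq t_{i-1}$ with $\norm{g_k^i\circ\psi_0^k(t'\,\cdot)}_r\leq1$. By induction on $i$ we get $t_n\geq t$. It remains to let $k\to\infty$, and then $t\to\Lambda^{-n/r}$.\\

\noindent{\bf Step 3.} Conclusion.\\

Take an $m$-typical sequence. By \eqref{eq:gap} and Birkhoff's theorem for the inverse shift, $\ell_{-n}\cdots\ell_{-1}<\Lambda^{-n/r}$ for large $n$. By Step 2, $\psi_0$ is not constant. So $A=\psi_0([0,1])$ is a nontrivial continuum in $K$ containing $\psi_0(0)$.

By \eqref{eq:arcs} we have $f^n\circ\psi_0=\psi_n(\ell_0\cdots\ell_{n-1}\,\cdot)$. Hence $\diam f^n(A)\leq\ell_0\cdots\ell_{n-1}$, which tends to zero exponentially fast. The distribution of $\psi_0(0)$ is an ergodic measure for $f$ to which Lemma \ref{lem:limit} applies. This contradicts the mild dissipation of $f$.
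\end{proof}

\begin{rmk}
The proof uses the maps only near $K$. It therefore applies as it stands to embeddings of a disk into its interior, which is the setting of \cite{cpt}.
\end{rmk}

\subsection{H\'enon maps with larger Jacobian}\label{subs:larger}
Theorem \ref{thm:critical} deals with the measures whose stable exponent is very negative. In the real plane, an area argument deals with another class of measures, whatever the Jacobian.

\begin{prop}\label{prop:hyperbolic}
Let $f$ be a composition of real H\'enon maps with $\abs{b}<1$. Let $\nu$ be a nonatomic ergodic measure on $\rr^2$ with $\chi^u>0$. Then both branches of $W^s(x)$ are unbounded for a.e. $x$.
\end{prop}

\begin{proof}
Otherwise a.e. $x$ has a branch in $K$, by Remark \ref{rmk:wording} and ergodicity. Pesin theory provides a set $P$ of positive measure inside a small chart, with the following properties. The local stable curves of the points of $P$ are vertical graphs across the chart, and their local unstable curves are horizontal graphs. Two curves of the same kind are disjoint or equal, and two curves of different kinds meet exactly once. After shrinking $P$ and possibly reflecting the chart, we may assume that for every $x\in P$ the part of the local stable curve above $x$ lies in $K$.

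Each of these curves has zero measure, since $\nu$ is invariant and nonatomic and the curve has iterates of arbitrarily small diameter. So we can find two distinct local unstable curves such that the points of $P$ lying below both form a set of positive measure. Among those points, choose two with distinct local stable curves.

The four curves bound a topological rectangle $S$ with $\partial S\subset K^-$. On $f^{-n}(\partial S)$ we have $G^-=0$ and $G^+\leq\max_{\partial S}G^+$. These Jordan curves therefore stay in a fixed disk of $\rr^2$, and so do the regions $f^{-n}(S)$ which they bound. This is absurd, because the area of $f^{-n}(S)$ is $\abs{b}^{-n}$ times that of $S$.
\end{proof}

By Theorem \ref{thm:critical} and Proposition \ref{prop:hyperbolic}, a real H\'enon map with $\abs{b}<1$ can fail to be mildly dissipative in only two ways. Either it has a periodic orbit with $\chi^s>-2\log2$ and a bounded stable branch. Or it has a nonatomic measure with $\chi^u=0$ whose typical points have a bounded stable branch. The set of parameters where one of these occurs is closed in $\{0<\abs{b}<1\}$, and it misses $\{\abs{b}<1/4+\e\}$. What remains of the problem in \cite{list} is the following.

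\begin{question}
Is this closed set empty?
\end{question}

\end{document}
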